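\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Lifshitz tails without Feynman graphs]
{Lifshitz tails and localization in the $3D$ Anderson model without
Feynman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Elgart's fractional moment bounds for the
Anderson model on $\Z^3$ at small coupling $\lambda$, below the
renormalized band edge. The potential is switched on one site at a
time, while the sites not yet visited carry an explicitly updated self
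energy. The Green function is then a martingale up to a negligible
drift, and Azuma's inequality replaces the diagrammatic expansion. The
argument comes within $\lambda^4\ln^8(1/\lambda)$ of the edge, rather
than $\lambda^{4-\epsilon}$, and bounds the correlation length with no
logarithmic loss.
\end{abstract}
\maketitle

\section{Introduction, results and steps of the proof}

\subsection{Introduction}
The aim of this paper is an elementary proof of the theorems of
A.~Elgart \cite{E} on the Lifshitz tail regime of the three dimensional
Anderson model.

The model is the operator on $l^2(\Z^3)$ given by
\[
H=H_0+\lambda V,\qquad
(H_0\psi)(x)=3\psi(x)-\frac12\sum_{|y-x|=1}\psi(y),
\]
where $\lambda>0$ and $V$ is a random potential. As in \cite{E}, we
assume:
\begin{enumerate}
\item[A1] The variables $V(x)$ are independent, with a common density
$\rho$ that is even, bounded and of compact support.
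\item[A2] $\E\,V(x)^2=1$.
\end{enumerate}
In Fourier space $H_0=-\frac12\Delta$ is multiplication by
$e(p)=\sum_{j=1}^3(1-\cos2\pi p_j)$, $p\in\T^3=[-1/2,1/2]^3$. We write
$A(x,y)$ for the kernel of an operator $A$, and $A>0$ if $A\ge\delta$
for some $\delta>0$. The Euclidean norm is $|x|$, and $\jb{x}=1+|x|$.
The constants $C,c>0$ depend only on $\rho$ and may change from line to
line.

The spectrum of $H_0$ starts at $0$, and that of $H$ at a negative
energy of order $\lambda$. The states in between come from rare
fluctuations of $V$, as Lifshitz explained \cite{L}. Aizenman \cite{A}
proved localization in an interval of length $\lambda^{5/4}$ at the
bottom of the spectrum, Wang \cite{W} in an interval of length of order
$\lambda$, and Klopp \cite{K} up to energies of order $-\lambda^{7/6}$.
Spencer \cite{S} proposed to go further by subtracting the self energy,
which moves the band edge to
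\[
-E_0,\qquad E_0:=\lambda^2\int_{\T^3}\frac{d^3p}{e(p)}\,.
\]
Elgart \cite{E} carried this out for energies below
$-E_0-\lambda^{4-\epsilon}$. His proof expands the resolvent to an order
that grows like a power of $1/\lambda$, cancels the tadpoles, and bounds
the remaining Feynman graphs by a theorem of Feldman, Magnen, Rivasseau
and S\'en\'eor. Cao and Elgart \cite{CE} extended the method to alloy
type potentials. We know of no earlier proof that avoids these graphs.

The proof below needs only three lattice sums. Its two outside inputs
are Azuma's inequality and the a priori bound of Aizenman and Molchanov.

\subsection{Results}
For $E>E_0$ there is exactly one $E^*>0$ such that
\begin{equation}\label{eq:self}
E=E^*+\sigma(E),\qquad
\sigma(E):=\lambda^2\int_{\T^3}\frac{d^3p}{e(p)+E^*}\,,
\end{equation}
and $E^*\ge E-E_0$ (Appendix \ref{app}). The number $\sigma(E)$ is the
self energy. The renormalized free resolvent and the full resolvent are
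\[
R_r=(H_0+E^*)^{-1},\qquad R=(H+E+i0)^{-1}.
\]
Note that $\sigma(E)=\lambda^2R_r(x,x)$ for every $x$. The almost sure
existence of $R(x,y)$ will come out of the proof. Put
\[
\kappa=\ln(1/\lambda),\qquad m=\min\{\sqrt{E^*},1\}.
\]
We work in the energy range
\begin{equation}\label{eq:range}
E\ \ge\ E_0+\lambda^4\kappa^8 .
\end{equation}
For every $\epsilon>0$ and $\lambda<\lambda_0(\epsilon)$ it contains the
range $E\ge E_0+\lambda^{4-\epsilon}$ of \cite{E}.

\begin{thm}[Comparison with the free Green function]\label{thm:main}
There is $\lambda_0>0$, depending only on $\rho$, such that for
$\lambda<\lambda_0$, all $E$ in \eqref{eq:range}, all $0<s\le1/2$ and
all $x,y\in\Z^3$,
\begin{equation}\label{eq:main}
\E\,|R(x,y)-R_r(x,y)|^s\ \le\
\frac{C\lambda^s}{\jb{x-y}^{s/2}}\;e^{-csm|x-y|}.
\end{equation}
\end{thm}

Theorem 1 of \cite{E} is this bound without the exponential factor, for
$|x-y|<(E^*)^{-1/2}$.

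\begin{thm}[Exponential decay]\label{thm:glob}
Under the same hypotheses,
\begin{equation}\label{eq:glob}
\E\,|R(x,y)|^s\ \le\ C\,e^{-csm|x-y|}.
\end{equation}
\end{thm}

In the arXiv version of \cite{E}, Theorem 2 is printed with the right
hand side
\begin{equation}\label{eq:printed}
C_2(s)\,\lambda^{-s}\exp\big(C_3\sqrt{E^*}\,\ln(E^*)\,|x-y|\big).
\end{equation}
The proof given there produces, for small $E^*$, the decay rate
$\sqrt{E^*}/|\ln E^*|$, so the logarithm belongs in the denominator.
Theorem \ref{thm:glob} implies that statement and removes both the
logarithm and the factor $\lambda^{-s}$. Read literally, with $C_3>0$
independent of $\lambda$ and $E$, the bound \eqref{eq:printed} is false;
see Subsection \ref{sub:glob}.

We also obtain exponential decay uniformly in the volume and in the
imaginary part of the energy, see \eqref{eq:far}. This is the form from
which spectral and dynamical localization are deduced
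\cite{AM,A,ASFH}.

\subsection{Main steps of the proof}
From now on $\lambda$ is small and $E$ satisfies \eqref{eq:range}, so
that $\lambda^2\kappa^4\le m\le1$. We use a single length scale,
\begin{equation}\label{eq:L}
L:=\kappa^2/m,\qquad\text{for which}\qquad
L\ge\kappa^2,\quad \lambda^2L\le\kappa^{-2}.
\end{equation}
Any fixed power of $1/\lambda$, $L$ or $1/m$ can be absorbed in a factor
$e^{-c\kappa^2}$ by decreasing $c$. We do so without comment. For an
absolute constant $K\ge1$ one has (Appendix \ref{app})
\begin{equation}\label{eq:g}
0\le R_r(x,y)\le g(x,y):=K\,\frac{e^{-m|x-y|/2}}{\jb{x-y}}\,.
\end{equation}
The main point is that the disorder in a ball of radius about $L$
hardly changes $R_r$.

\begin{lemma}\label{lem:key}
Let $\Lambda\subset\Z^3$ be a ball of radius $L+1$, and let
\[
A_\Lambda=H_0+E+\lambda V\one_\Lambda-\sigma(E)\one_{\Lambda^c}.
\]
There is an event $\cG$ with $\Prob(\cG^c)\le Ce^{-c\kappa^2}$ on which
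$A_\Lambda>0$ and $G_\Lambda:=A_\Lambda^{-1}$ satisfies
$|G_\Lambda(x,y)|\le2g(x,y)$ for all $x,y\in\Lambda$. Moreover, for
$x,y\in\Lambda$,
\begin{equation}\label{eq:L2}
\E\,\big[\one_\cG\,|G_\Lambda(x,y)-R_r(x,y)|^2\big]
\le C\lambda^2\jb{x-y}\,g(x,y)^2 .
\end{equation}
\end{lemma}

The idea is as follows. Start from $H_0+E-\sigma(E)$ and visit the sites
of $\Lambda$ in turn. Suppose that the site $z$ carries the potential
$-\lambda^2S(z)$, and replace it by $\lambda V(z)$. On average, the
current Green function $G$ changes by
\[
\big(\lambda^2\,[G(z,z)-S(z)]+O(\lambda^4)\big)\,G(x,z)G(z,y).
\]
So $G$ is nearly a martingale if $S(z)$ is close to $G(z,z)$. A constant
$S$ misses by $O(\lambda)$, and summing the resulting drift in absolute
value requires $E^*\gg\lambda^3$. We therefore let $S$ follow the first
order change of the diagonal of $G$: after visiting $z$, we subtract
$\lambda V(z)G(u,z)^2$ from $S(u)$. The mismatch drops to
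$\lambda^2\kappa$, which is enough for \eqref{eq:range}.

The subtraction of the self energy is taken from \cite{S,E}. Exposing a
resolvent one variable at a time is classical in random matrix theory.
Moving a deterministic parameter so that the resolvent becomes an
approximate martingale is the method of random characteristics, see von
Soosten and Warzel \cite{vSW}. Inside the band, Black, Drogin and
Hern\'andez \cite{BDH} replaced diagrams for the Anderson model by
concentration and a self-consistent equation. The preprint \cite{O},
also inside the band, reveals the potential in stages, using stopped
martingales and resetting a diagonal self-consistent parameter. We use
no result of these three papers. Our contribution is the explicit update
of $S$, together with the entrywise comparison with $g$ that closes the
estimates below the edge.

For $\Omega\subseteq\Z^3$ and $\eta>0$, let $H^\Omega$ be the
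compression of $H$ to $l^2(\Omega)$ and let
$R^\Omega_\eta=(H^\Omega+E+i\eta)^{-1}$, with its kernel extended by
zero. The a priori bound (\cite{AM}; \cite[Lemma 2.1]{ASFH}) says that
for $0<t<1$ and all $\Omega,\eta,x,y$,
\begin{equation}\label{eq:apriori}
\E\,\big[\,|R^\Omega_\eta(x,y)|^t\ \big|\ V(u),\ u\notin\{x,y\}\big]
\le C_t\,\lambda^{-t},
\end{equation}
where $C_t$ depends only on $t$ and $\rho$.

Section \ref{sec:thms} derives the theorems from Lemma \ref{lem:key}.
Section \ref{sec:step} treats the visit to one site, and Section
\ref{sec:key} sums over the sites to prove the lemma. The appendix
contains the elementary facts about $E^*$, $R_r$ and $g$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:glob}}
\label{sec:thms}

By Jensen's inequality it suffices to take $s=1/2$, which we do in
Subsections \ref{sub:bdry}--\ref{sub:near}. Given $x$, let
$B\subset\Lambda$ be the closed balls about $x$ of radii $L$ and $L+1$,
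and let $\cG$ be the event of Lemma \ref{lem:key}. For a set $U$, let
$\partial U$ be the set of nearest neighbor pairs $(u,u')$ with $u\in U$
and $u'\notin U$.

\subsection{Decay to the boundary}\label{sub:bdry}
On $\cG$, put $a=\|A_\Lambda\|$ and $T=a-A_\Lambda$. Then $T$ has
nonnegative entries and $\|T\|<a$. For $\Omega\subseteq\Lambda$ we have
$H^\Omega+E=a-T^\Omega$. Hence the series
$R_\eta^\Omega=\sum_{n\ge0}(a+i\eta)^{-n-1}(T^\Omega)^n$ converges for
all $\eta\ge0$, and is dominated entrywise by
$\sum_{n\ge0}a^{-n-1}T^n=G_\Lambda$. If $(u,u')\in\partial B$, then
$|u-x|>L-1$. So on $\cG$,
\begin{equation}\label{eq:good}
|R^\Omega_\eta(x,u)|\le2g(x,u)\le Ce^{-\kappa^2/2}
\qquad(\Omega\subseteq B,\ \eta\ge0,\ (u,u')\in\partial B).
\end{equation}
Off $\cG$, H\"older's inequality and \eqref{eq:apriori} with $t=3/4$
give, for all $\Omega\subseteq\Z^3$, $\eta>0$ and $y$,
\begin{equation}\label{eq:bad}
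\E\,\big[\one_{\cG^c}|R^\Omega_\eta(x,y)|^s\big]
\le C\lambda^{-s}\,\Prob(\cG^c)^{1/3}\le Ce^{-c\kappa^2}.
\end{equation}

\subsection{Large distances}
This step is the finite volume argument of \cite{ASFH}. For
$y\notin\Lambda$, two applications of the resolvent identity give
\[
R^\Omega_\eta(x,y)=\frac14\sum_{(u,u')\in\partial B}\
\sum_{(w,w')\in\partial\Lambda}
R_\eta^{\Omega\cap B}(x,u)\,R_\eta^\Omega(u',w)\,
R_\eta^{\Omega\setminus\Lambda}(w',y).
\]
The sites $u'$ and $w$ lie in $\Lambda\setminus B$, so the outer factors
do not depend on $V(u')$ and $V(w)$. They are also independent of each
other. Let
\[
F(r)=\sup\big\{\E\,|R^\Omega_\eta(x,y)|^s:\
\Omega\subseteq\Z^3,\ \eta>0,\ |x-y|\ge r\big\}\le C\lambda^{-s}.
\]
Take the power $s$ term by term. Average the middle factor over $V(u')$
and $V(w)$ by \eqref{eq:apriori}, and bound the first factor by
\eqref{eq:good} and \eqref{eq:bad}. Since $|w'-x|\le L+2$, we get for
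$r>L+1$
\[
F(r)\le CL^6\lambda^{-s}e^{-c\kappa^2}F(r-L-2)
\le e^{-c\kappa^2}F(r-L-2).
\]
This can be applied at least $r/(4L)$ times, so
$F(r)\le C\lambda^{-s}e^{-cmr}$. As $mr>\kappa^2$, we conclude that
\begin{equation}\label{eq:far}
F(r)\le Ce^{-c\kappa^2-cmr}\qquad(r>L+1).
\end{equation}

In particular, with $R_\eta=R_\eta^{\Z^3}$, the quantity
$\E\|R_\eta\delta_x\|^s\le\sum_y\E|R_\eta(y,x)|^s$ is bounded uniformly
in $\eta$. By the spectral theorem $\|R_\eta\delta_x\|$ increases as
$\eta\downarrow0$, so it is almost surely bounded. Dominated convergence
in the spectral representation then shows that $R_\eta\delta_x$
converges. Thus $R(x,y)$ exists almost surely. By Fatou's lemma it
inherits \eqref{eq:bad}, \eqref{eq:far} and the bound
$\E|R(x,y)|^s\le C\lambda^{-s}$.

\subsection{Theorem \ref{thm:main}}\label{sub:near}
Write $r=|x-y|$. We claim that
\begin{equation}\label{eq:both}
\E\,|R(x,y)-R_r(x,y)|^s\le
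C\lambda^s\jb{x-y}^{-s/2}e^{-smr/2}+Ce^{-c\kappa^2-cmr}.
\end{equation}
For $y\notin\Lambda$ this follows from \eqref{eq:far} and \eqref{eq:g}.
Let $y\in\Lambda$. The operators $H+E$ and $A_\Lambda$ have the same
rows indexed by $B$. Subtracting their resolvent identities gives,
almost surely on $\cG$,
\[
R(x,y)-G_\Lambda(x,y)=\frac12\sum_{(u,u')\in\partial B}
R^B_0(x,u)\,\big(R(u',y)-G_\Lambda(u',y)\big).
\]
Here $|G_\Lambda(u',y)|\le2K$, because $u',y\in\Lambda$. By
\eqref{eq:good} and the a priori bound,
\[
\E\,\big[\one_\cG|R(x,y)-G_\Lambda(x,y)|^s\big]\le Ce^{-c\kappa^2}.
\]
By \eqref{eq:bad} and \eqref{eq:g}, the same bound holds for
$\E[\one_{\cG^c}|R(x,y)-R_r(x,y)|^s]$. Since $mr\le2\kappa^2$, both
errors are covered by the last term of \eqref{eq:both}. What remains is
$\E[\one_\cG|G_\Lambda(x,y)-R_r(x,y)|^s]$. By \eqref{eq:L2} and Jensen's
inequality, this is bounded by the first term. The claim is proved.

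Finally, $e^{-c\kappa^2}\le C\lambda^sm^{s/2}$ and
$m\jb{x-y}\le1+mr\le Ce^{cmr}$. Hence the last term of \eqref{eq:both}
is at most $C\lambda^s\jb{x-y}^{-s/2}e^{-cmr/2}$, and \eqref{eq:main}
follows. \qed

\subsection{Theorem \ref{thm:glob}}\label{sub:glob}
Combine \eqref{eq:main}, \eqref{eq:g} and
$|R(x,y)|^s\le|R(x,y)-R_r(x,y)|^s+R_r(x,y)^s$. \qed

\medskip\noindent
{\it Remark.} To see that \eqref{eq:printed} cannot hold literally, take
$E=E_0+\lambda^2$, so that $\lambda\le m=\sqrt{E^*}\le C\lambda$. Fix
$a\ge1$ and let $a\le m|x-y|\le2a$. For small $\lambda$, the local
central limit theorem gives $e^{-tH_0}(x,y)\ge c_am^3$ when
$m^{-2}\le t\le2m^{-2}$. By \eqref{eq:heat} below,
$R_r(x,y)\ge c_a'\lambda$. Theorem \ref{thm:main} then yields
$\E|R(x,y)|^s\ge(c_a'\lambda)^s-C\lambda^{3s/2}$, whereas
\eqref{eq:printed} is $O(\lambda^{2C_3a-s})$. For $a>s/C_3$ these are
incompatible as $\lambda\to0$.

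\section{Renormalization at a single site}\label{sec:step}

\subsection{Three lattice sums}
Let $\Lambda$ be a ball of radius $L+1$. For $x,y\in\Lambda$,
\begin{align}
\sum_{u\in\Lambda}g(x,u)^2g(u,y)^2&\le C\jb{x-y}\,g(x,y)^2,
\label{eq:s1}\\
\sum_{u\in\Lambda}g(x,u)\,g(u,y)&\le CL\jb{x-y}\,g(x,y),
\label{eq:s2}\\
\sum_{u\in\Lambda}g(x,u)^3g(u,y)&\le C\kappa\,g(x,y).
\label{eq:s3}
\end{align}
These are checked in Appendix \ref{app}.

\subsection{One update}
The next lemma describes a visit to the site $z$. The first term of $X$
below installs the random potential at $z$, and the second adjusts the
self energy elsewhere. Let $P$ be the projection onto $\delta_z$, and
let $\Gamma(x,y)=g(x,z)g(z,y)$.

\begin{lemma}\label{lem:step}
Let $A>0$ be a bounded operator whose inverse $G$ has a real kernel with
$|G(x,y)|\le2g(x,y)$ on $\Lambda\times\Lambda$. Let $z\in\Lambda$, let
$b\in[-3K,3K]$, and let $q$ be a function supported in $\Lambda$ with
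$0\le q(u)\le4g(u,z)^2$. For a random variable $v$ with density $\rho$,
put
\[
X=(\lambda v+\lambda^2b)P+\lambda^3v\,q .
\]
Then $A+X>0$, and $G'=(A+X)^{-1}$ satisfies, for $x,y\in\Lambda$,
\begin{align}
|G'(x,y)-G(x,y)|&\le C\lambda\,\Gamma(x,y),\label{eq:size}\\
|G'(x,x)-G(x,x)+\lambda v\,G(x,z)^2|
&\le\frac{C\lambda^2}{\jb{x-z}^{2}}+\frac{C\lambda^3}{\jb{x-z}}\,,
\label{eq:diag}\\
|\E\,G'(x,y)-G(x,y)|
&\le C\big(\lambda^2|G(z,z)-b|+\lambda^4\kappa\big)\,\Gamma(x,y).
\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
Since $X$ is a multiplication operator and $\sum_uq(u)\le CL$,
\[
\|G^{1/2}XG^{1/2}\|\le\sum_u|X(u)|\,G(u,u)
\le C(\lambda+\lambda^3L)\le C\lambda<1 .
\]
Hence $A+X>0$ and $G'=\sum_{n\ge0}(-GX)^nG$. As $X$ is supported in
$\Lambda$, we may from now on regard all kernels as
$\Lambda\times\Lambda$ matrices. Absolute values, inequalities and
$O(\cdot)$ are meant entrywise.

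By the Cauchy--Schwarz inequality and \eqref{eq:s1},
\begin{equation}\label{eq:gqg}
(gqg)(x,y)\le C\jb{x-z}^{1/2}\jb{y-z}^{1/2}\,\Gamma(x,y)
\le CL\,\Gamma(x,y),
\end{equation}
and by \eqref{eq:s3},
\begin{equation}\label{eq:Gqg}
\Gamma qg\le C\kappa\,\Gamma,\qquad gq\Gamma\le C\kappa\,\Gamma .
\end{equation}
Also $gPg=\Gamma$ and $\Gamma Pg=K\Gamma$. Put $Q=P+\lambda^2q$. Since
$\lambda^2L\le1$ and $\lambda^2\kappa\le1$, both $Y=P$ and $Y=Q$ satisfy
$gYg\le C\Gamma$ and $\Gamma Yg\le C\Gamma$. By induction,
\[
|GY_1GY_2\cdots Y_nG|\le C^n\,\Gamma
\qquad(n\ge1,\ Y_i\in\{P,Q\}).
\]
Now insert $X=\lambda vQ+\lambda^2bP$ in the series for $G'$, and
collect the powers of $\lambda$ with $Q$ held fixed. At most $2^j$
products contribute to the power $j$, so
\[
G'-G=\sum_{j\ge1}\lambda^jT_j,\qquad |T_j|\le C^j\,\Gamma,
\]
where
\[
T_1=-v\,GQG,\qquad T_2=v^2\,GQGQG-b\,GPG,
\]
and $T_3$ is odd in $v$. This proves \eqref{eq:size}. It also shows that
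\[
G'-G+\lambda v\,GPG=-\lambda^3v\,GqG+O(\lambda^2\Gamma),
\]
which gives \eqref{eq:diag} by the first inequality in \eqref{eq:gqg}.

Since $\rho$ is even and $\E v^2=1$,
\[
\E\,G'-G=\lambda^2\,(GQGQG-b\,GPG)+O(\lambda^4\Gamma).
\]
Finally,
\[
GQGQG=G(z,z)\,GPG+\lambda^2\,(GPGqG+GqGQG).
\]
The last bracket is bounded by $C(\Gamma qg+gq\Gamma)\le C\kappa\Gamma$,
by \eqref{eq:Gqg}. This proves \eqref{eq:mean}.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

\subsection{The running self energy}
List the sites of $\Lambda$ as $z_1,\dots,z_N$ in any fixed order. Let
$\Lambda_k=\{z_1,\dots,z_k\}$ and $v_k=V(z_k)$, and let $\cF_k$ be the
$\sigma$-algebra generated by $v_1,\dots,v_k$. Starting from the
constant function $S_0=R_r(0,0)$, define
\begin{align*}
A_k&=H_0+E+\lambda V\one_{\Lambda_k}-\lambda^2S_k\one_{\Lambda_k^c},
\qquad G_k=A_k^{-1},\\
S_k(u)&=S_{k-1}(u)-\lambda v_k\,G_{k-1}(u,z_k)^2\,\one_\Lambda(u).
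\end{align*}
Then $A_0=H_0+E^*>0$ and $G_0=R_r$. If the recursion runs to the end,
then $A_N=A_\Lambda$. Put $D_k(u)=G_k(u,u)-S_k(u)$, so that $D_0=0$.
Call the index $k$ \emph{good} if
\begin{equation}\label{eq:boot}
|G_k(x,y)-R_r(x,y)|\le g(x,y),\qquad |D_k(x)|\le\lambda^2\kappa
\qquad\text{for all }x,y\in\Lambda .
\end{equation}
The index $0$ is good. Suppose that $A_{k-1}>0$ and that $k-1$ is good.
Then $|G_{k-1}|\le2g$ on $\Lambda\times\Lambda$, and $A_k-A_{k-1}$ is
the operator $X$ of Lemma \ref{lem:step} with
\[
z=z_k,\qquad v=v_k,\qquad b=S_{k-1}(z_k),\qquad
q=G_{k-1}(\cdot,z_k)^2\,\one_{\Lambda\setminus\Lambda_k}.
\]
Here $|b|\le2K+\lambda^2\kappa\le3K$, and $b$ and $q$ are
$\cF_{k-1}$-measurable. So that lemma applies conditionally on
$\cF_{k-1}$. In particular $A_k>0$, and $G_k$ is defined.

Let $\tau$ be the first index in $\{1,\dots,N\}$ that is not good, with
$\tau=\infty$ if there is none. For $k>\tau$ we freeze the process,
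setting $G_k=G_\tau$ and $S_k=S_\tau$. Note that
$\{k\le\tau\}\in\cF_{k-1}$. Define $\cG=\{\tau=\infty\}$. On $\cG$ we
have $A_\Lambda>0$ and $|G_\Lambda|=|G_N|\le2g$ on
$\Lambda\times\Lambda$. On $\cG^c$, the bounds \eqref{eq:boot} fail at
$k=N$.

\subsection{The drift}
For $x,y\in\Lambda$ let
\[
\Theta(x,y)=\sum_{k=1}^N
\E\,\big[G_k(x,y)-G_{k-1}(x,y)\ \big|\ \cF_{k-1}\big].
\]
Since $S_k(x)$ is a martingale,
\begin{equation}\label{eq:doob}
G_N(x,y)-R_r(x,y)=M(x,y)+\Theta(x,y),\qquad
D_N(x)=M'(x)+\Theta(x,x),
\end{equation}
where $M(x,y)$ and $M'(x)$ are the sums of the conditionally centered
increments of $G_k(x,y)$ and $D_k(x)$, respectively.

For $k\le\tau$, the quantity $|G(z,z)-b|$ in \eqref{eq:mean} equals
$|D_{k-1}(z_k)|\le\lambda^2\kappa$. Hence, by \eqref{eq:s2} and
\eqref{eq:L},
\begin{equation}\label{eq:drift}
|\Theta(x,y)|\le C\lambda^4\kappa\sum_{z\in\Lambda}g(x,z)g(z,y)
\le C\kappa^{-1}\lambda^2\jb{x-y}\,g(x,y).
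\end{equation}
Since $\lambda^2\jb{x-y}\le C\kappa^{-2}$, for small $\lambda$ this
gives
\begin{equation}\label{eq:half}
|\Theta(x,y)|\le\tfrac12\,g(x,y),\qquad
|\Theta(x,x)|\le\tfrac12\,\lambda^2\kappa .
\end{equation}

\subsection{The fluctuations}
Azuma's inequality \cite{Az} states that a sum $Z$ of martingale
differences, bounded in absolute value by constants $c_k$, satisfies
\[
\Prob(|Z|\ge a)\le2\exp\Big(-\frac{a^2}{2\sum_kc_k^2}\Big).
\]
Also $\E Z^2\le\sum_kc_k^2$, by orthogonality.

For $M(x,y)$, the bound \eqref{eq:size} allows
$c_k=C\lambda\,g(x,z_k)g(z_k,y)$. By \eqref{eq:s1},
\begin{equation}\label{eq:var}
\sum_kc_k^2\le C\lambda^2\jb{x-y}\,g(x,y)^2\le C\kappa^{-2}g(x,y)^2 .
\end{equation}
For $k\le\tau$, the increment $D_k(x)-D_{k-1}(x)$ is exactly the
expression estimated in \eqref{eq:diag}. So for $M'(x)$ we have
\[
\sum_kc_k^2\le C\sum_{z\in\Lambda}
\Big(\frac{\lambda^4}{\jb{x-z}^4}+\frac{\lambda^6}{\jb{x-z}^2}\Big)
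\le C(\lambda^4+\lambda^6L)\le C\lambda^4 .
\]
Each of the events $|M(x,y)|\ge\frac12g(x,y)$ and
$|M'(x)|\ge\frac12\lambda^2\kappa$ therefore has probability at most
$2e^{-c\kappa^2}$. On $\cG^c$ one of them occurs, by \eqref{eq:doob} and
\eqref{eq:half}. Thus
\[
\Prob(\cG^c)\le CL^6e^{-c\kappa^2}\le Ce^{-c\kappa^2}.
\]
Finally, by \eqref{eq:var} and \eqref{eq:drift}, both $\E\,M(x,y)^2$ and
$\Theta(x,y)^2$ are at most $C\lambda^2\jb{x-y}g(x,y)^2$. Together with
\eqref{eq:doob}, this is \eqref{eq:L2}. \qed

\appendix
\section{Properties of the self energy and of the free Green function}
\label{app}

\subsection{The equation \eqref{eq:self}}
The function $a\mapsto a+\lambda^2\int_{\T^3}(e(p)+a)^{-1}d^3p$ is
continuous and convex on $[0,\infty)$. It equals $E_0$ at $0$ and tends
to infinity, so it takes each value $E>E_0$ exactly once. Since
$\sigma(E)\le E_0$, we have $E^*\ge E-E_0$.

\subsection{The bound \eqref{eq:g}}
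The off-diagonal entries of $H_0$ are nonpositive, so
$p_t(x):=e^{-tH_0}(x,0)\ge0$. We have
\begin{equation}\label{eq:heat}
R_r(x,0)=\int_0^\infty e^{-tE^*}p_t(x)\,dt,\qquad
p_t(x)=\prod_{j=1}^3\int_{-\pi}^{\pi}
e^{ikx_j-t(1-\cos k)}\,\frac{dk}{2\pi}\,.
\end{equation}
Let $0\le a\le1$. In the $j$-th integral, shift $k$ to $k+ia_j$, where
$a_j=ax_j/|x|$ (and $a_j=0$ if $x=0$). Since
\[
\operatorname{Re}\,(1-\cos(k+ia_j))
=\cosh a_j\,(1-\cos k)-(\cosh a_j-1)\ge1-\cos k-a_j^2,
\]
we get $p_t(x)\le C(1+t)^{-3/2}e^{-a|x|+ta^2}$. Choose
$a=\frac12(m+w)$ with $w=(1+t)^{-1/2}$. Then $ta^2\le tE^*+1$. Changing
variables from $t$ to $w$,
\[
R_r(x,0)\le Ce^{-m|x|/2}\int_0^1e^{-w|x|/2}\,dw
\le K\,\frac{e^{-m|x|/2}}{\jb{x}}\,.
\]

\subsection{The sums \eqref{eq:s1}--\eqref{eq:s3}}
The triangle inequality takes care of the exponential factors. Write
$\alpha=\jb{x-u}$, $\beta=\jb{u-y}$ and $d=\jb{x-y}$, so that
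$d\le\alpha+\beta$. It remains to show that, with sums over
$u\in\Lambda$,
\[
\sum\alpha^{-2}\beta^{-2}\le C/d,\qquad
\sum\alpha^{-1}\beta^{-1}\le CL,\qquad
\sum\alpha^{-3}\beta^{-1}\le C\kappa/d .
\]
In the first sum we may assume $\alpha\le\beta$, by symmetry. Then
$\beta\ge d/2$, and the sum is at most
$4d^{-2}\sum_{\alpha\le d}\alpha^{-2}+\sum_{\alpha>d}\alpha^{-4}\le C/d$.
The second bound follows from
$2\alpha^{-1}\beta^{-1}\le\alpha^{-2}+\beta^{-2}$. For the third, use
\[
d\,\alpha^{-3}\beta^{-1}\le\alpha^{-2}\beta^{-1}+\alpha^{-3}
\le2\alpha^{-3}+\beta^{-3},
\]
whose sum over $\Lambda$ is at most $C\ln L\le C\kappa$.

\end{document}
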